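\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\gnd}{\mathbb{G}_{n,d}}
\newcommand{\gndn}{\mathbb{G}(n,d/n)}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\mathrm{e}}

\title{A Short Proof That Graph Colouring Is\\ Hard on Average for Polynomial Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

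\begin{document}
\maketitle

\begin{abstract}
Conneryd, de Rezende, Nordstr\"om, Pang and Risse showed that polynomial calculus, over any field, needs linear degree and hence exponential size to refute the $3$-colourability of sparse random graphs. We give a short proof of their theorem that uses neither reduction operators nor a closure operator. The proof also removes their hypothesis on the maximum degree, and gives the degree bound $2^{-O(d)}n$ both for random $d$-regular graphs and for Erd\H{o}s-R\'enyi graphs of average degree~$d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A random graph of large constant average degree is almost surely not $3$-colourable, although all its subgraphs on a small constant fraction of the vertices are. No efficient algorithm can be expected to decide $3$-colourability in general, and such graphs are natural test cases for the algorithms that we do have. For algorithms based on Hilbert's Nullstellensatz or on Gr\"obner bases, such as that in~\cite{DLMM08}, unconditional lower bounds can be obtained by studying the \emph{polynomial calculus} proof system~\cite{CEI96}, which captures their reasoning.

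\subsection{Previous Work}

Beame et al.~\cite{BCMM05} proved that colouring random graphs is hard for resolution. For polynomial calculus, linear degree lower bounds were first obtained for specially constructed graphs, by means of reductions~\cite{LN17,AO19}. Romero and Tun\c{c}el~\cite{RT22} then gave a direct argument for graphs of large girth, with a bound proportional to the girth. Building on this, Conneryd et al.~\cite{CdRNPR25} proved the linear lower bound for sparse random graphs that is the subject of this paper. Their result has since been applied to CSP hierarchies~\cite{CGP26} and to resolution over polynomials~\cite{Pang26}.

The proof in~\cite{CdRNPR25} follows the method of Alekhnovich and Razborov~\cite{AR03}, other accounts of which can be found in~\cite{MN15,Filmus19,CGP26}. We are not aware of any different proof of the colouring lower bound.

\subsection{Our Contribution}

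We give a simpler proof of the following theorem.

\begin{theorem}[informal]\label{th:informal}
Fix $d\ge 6$ and let $G$ be a random $d$-regular graph, or an Erd\H{o}s-R\'enyi graph of average degree $d$, on $n$ vertices. Asymptotically almost surely, all polynomial calculus and Nullstellensatz refutations of the $3$-colourability of $G$, over any field, have degree at least $2^{-O(d)}n$ and size $\exp(\Omega(n))$.
\end{theorem}

As in~\cite{CdRNPR25}, this follows from a deterministic statement about $c$-colourable graphs in which all sets of at most $\ell$ vertices are sparse. The main theorem there gives degree $\ell/(50\Delta^{c-1})-|T|$, provided that deleting the vertex set $T$ leaves maximum degree at most $\Delta$. Our Theorem~\ref{th:main} gives degree $\ell/(60c)-|T|$ and does not mention vertex degrees. We recover the earlier theorem, with its exact hypotheses and constants, as Corollary~\ref{cor:original}. The bound $2^{-O(d)}n$ improves on the earlier bounds of $d^{-O(d)}n$ for regular graphs and $d^{-O(d^5)}n$ for Erd\H{o}s-R\'enyi graphs.

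\subsection{Discussion of Proof Techniques}

In the Alekhnovich--Razborov method, one assigns to each monomial a set of axioms, its \emph{support}, and reduces the monomial modulo the ideal that this set generates. For these reductions to combine into a pseudo-reduction operator~\cite{Razborov98}, the supports of different monomials must be compatible. In~\cite{CdRNPR25} this is arranged by a closure operator on vertex sets, defined by forbidding several kinds of short paths and cycles. One then proves that closures are unique, monotone and small, and colours the vertices outside a closure by contracting stars.

Our first simplification is that no compatibility is needed. Fix a family of satisfiable sets of axioms. Suppose that every low-degree consequence of \emph{two} members has the same leading monomial as a consequence of \emph{one} member contained in their union. Then Gaussian elimination alone rules out a low-degree refutation (Lemma~\ref{lem:criterion}). The one member can be chosen afresh each time.

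This freedom allows the second simplification, which is to replace the closure by an extremal choice. We give each vertex set a weight, linear in its numbers of vertices and edges, and take any maximal set of small weight. One edge count (Lemma~\ref{lem:growth}) then supplies all the structure that we need. We never count the descendants of a vertex, which is why the maximum degree disappears, and with it the separate treatment of high-degree vertices in Erd\H{o}s-R\'enyi graphs.

Several ingredients are inherited. Ordering the vertices by colour class and passing to descendants is due to~\cite{RT22}. Discarding axioms by a substitution that preserves a leading monomial goes back to~\cite{AR03}, and our substitution is a special case of the one in~\cite{CdRNPR25}. Lemma~\ref{lem:criterion} is modelled on Buchberger's criterion (see~\cite{CLO15}) and on the subadditive measure of Ben-Sasson and Wigderson~\cite{BW01}. Its closest relative is Filmus's account~\cite{Filmus19} of the Alekhnovich--Razborov method. As we recall it, that account already splits proof lines into locally implied pieces with distinct leading monomials, but defines locality through a support. Finally, weights of the kind that we use are familiar from work on zero-one laws and in model theory~\cite{SS88,Hrushovski93}.

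\subsection{Outline of This Paper}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:criterion} contains the algebraic part of the argument and Section~\ref{sec:light} the combinatorial part. We combine the two in Section~\ref{sec:main}, and mention some open questions in Section~\ref{sec:conclusion}. The standard sparsity estimate for random graphs is proved in Appendix~\ref{sec:sparsity}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\F$ is an arbitrary field, $[k]=\{1,\dots,k\}$, and logarithms are to base~$2$.

\subsection{Proof Complexity}\label{sec:pc}

Let $\calP$ be a set of polynomials over $\F$, called \emph{axioms}. A \emph{polynomial calculus refutation} of $\calP$ is a sequence of polynomials, ending in $1$, in which each line is an axiom, a linear combination of two earlier lines, or an earlier line multiplied by a variable. Its \emph{degree} is the largest degree of a line, and its \emph{size} is the total number of monomials in all lines. A Nullstellensatz certificate $\sum_i q_ip_i=1$ with $p_i\in\calP$ yields a refutation of degree at most $\max_i\deg(q_ip_i)$, so we consider only polynomial calculus.

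All our systems contain the Boolean axioms $x^2-x$. In~\cite{CdRNPR25} degree is measured after reducing modulo these axioms, and we call this the \emph{multilinear degree}. A refutation of multilinear degree $D$ gives one of degree at most $D+1$, by subtracting multiples of Boolean axioms after each multiplication.

Size bounds follow from the \emph{size-degree relation}~\cite{IPS99}: if a system of constant degree in $N$ variables contains the Boolean axioms and requires refutation degree $D$, then it requires size $\exp(\Omega((D-O(1))^2/N))$.

\subsection{Graph Colouring and Vanishing Ideals}

For a graph $G=(V,E)$ and $k\ge3$, the system $\Col(G,k)$ consists of the polynomials
\begin{subequations}
\begin{align}
&\textstyle\sum_{i=1}^k x_{v,i}-1,\qquad x_{v,i}x_{v,j},\qquad x_{v,i}^2-x_{v,i} && v\in V,\ i\ne j\in[k], \label{eq:vertex}\\
&x_{u,i}x_{v,i} && uv\in E,\ i\in[k]. \label{eq:edge}
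\end{align}
\end{subequations}
Whatever the value of $k$, we will only use the first three colours. For a map $\sigma\colon V\to[3]$, let $f(\sigma)$ be the value of the polynomial $f$ when $x_{v,i}$ is set to $1$ if $\sigma(v)=i$ and to $0$ otherwise. For $W\subseteq V$ define the ideal
\begin{equation}\label{eq:ideal}
I(W)=\{f : f(\sigma)=0\text{ for all }\sigma\colon V\to[3]\text{ that properly colour }G[W]\}.
\end{equation}
Clearly $I(W)\subseteq I(W')$ when $W\subseteq W'$, and $1\notin I(W)$ when $G[W]$ is $3$-colourable. The axioms~\eqref{eq:vertex} lie in $I(\emptyset)$, and the axioms~\eqref{eq:edge} for an edge $uv$ lie in $I(\{u,v\})$.

\subsection{Algebra Background}

Given a linear order $\prec$ on the variables, we compare monomials by degree and break ties lexicographically. This order is preserved under multiplication by a monomial. The largest monomial of a non-zero polynomial $f$ is its \emph{leading monomial} $\LM(f)$, and $\deg f=\deg\LM(f)$.

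\begin{observation}\label{obs:substitution}
Let $g$ be obtained from $f\ne0$ by replacing some variables that do not occur in $\LM(f)$, each by a linear combination of $1$ and smaller variables. Then $g\neq0$ and $\LM(g)=\LM(f)$.
\end{observation}

\begin{proof}
The leading term is untouched, and every other monomial $m$ of $f$ becomes a linear combination of monomials $m'\preceq m\prec\LM(f)$.
\end{proof}

\subsection{Graph Theory}

Graphs are finite and simple. We write $e(Y)$ for the number of edges in the induced subgraph $G[Y]$, and $G-T$ for $G[V\setminus T]$. A graph is \emph{$(\ell,\eps)$-sparse} if $e(Y)\le(1+\eps)|Y|$ whenever $|Y|\le\ell$. We use greedy colouring in the following form.

\begin{observation}\label{obs:greedy}
Let $B\subseteq A\subseteq V$, and suppose that every non-empty $X\subseteq A\setminus B$ contains a vertex with at most two neighbours in $X\cup B$. Then every map $B\to[3]$ extends to a map $A\to[3]$ under which no edge of $G[A]$ with an endpoint outside $B$ is monochromatic.
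\end{observation}

\begin{proof}
Remove such a vertex for $X=A\setminus B$, colour the rest by induction, and give the removed vertex a colour that its neighbours in $A$ do not have.
\end{proof}

We write $\gndn$ for the Erd\H{o}s-R\'enyi distribution with edge probability $d/n$, and $\gnd$ for the uniform distribution on $d$-regular graphs with $n$ vertices. For $d\ge6$, graphs from either distribution are asymptotically almost surely (a.a.s.) not $3$-colourable (see, e.g.,~\cite{AN05,KPW10}), so there is something to refute. We need two standard facts. The first is a variant of estimates in~\cite{Razborov17,CdRNPR25}, and is proved in Appendix~\ref{sec:sparsity}.

\begin{lemma}[Sparsity lemma]\label{lem:sparsity}
Let $d\ge1$ and $0<\eps<1$ satisfy $d^2=o(n^\eps)$. Then a graph sampled from $\gndn$ or $\gnd$ is a.a.s.\ $((7d)^{-2/\eps}n,\eps)$-sparse.
\end{lemma}

\begin{lemma}[\cite{Luczak91,FL92}]\label{lem:chromatic}
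There is an absolute constant $C_0\ge3$ such that for $2\le d=o(\log n)$, a graph sampled from $\gndn$ or $\gnd$ a.a.s.\ has chromatic number at most $C_0d/\log d$.
\end{lemma}

The cited papers treat $d$ above an absolute constant. Smaller $d$ are covered by monotonicity for $\gndn$, and by the greedy bound $d+1$ for $\gnd$.

\section{Polynomial Calculus Lower Bounds: A Criterion Without Supports}\label{sec:criterion}

The next lemma is not specific to colouring. In it, $W\mapsto I(W)$ can be any inclusion-preserving map from the subsets of a set $V$ to ideals in a polynomial ring with finitely many variables.

\begin{lemma}\label{lem:criterion}
Let $\calP$ be a set of polynomials, $D$ a positive integer, and $\calW$ a family of subsets of $V$ that satisfies the following conditions.
\begin{enumerate}
\item \emph{Covering:} every axiom in $\calP$ lies in $I(W)$ for some $W\in\calW$.
\item \emph{Satisfiability:} $1\notin I(W)$ for all $W\in\calW$.
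\item \emph{Reducibility:} for all $W_1,W_2\in\calW$ and all non-zero $f\in I(W_1\cup W_2)$ of degree at most $D$, there are $W\in\calW$ and a non-zero $g\in I(W)$ such that $W\subseteq W_1\cup W_2$ and $\LM(g)=\LM(f)$.
\end{enumerate}
Then $\calP$ has no polynomial calculus refutation of degree at most $D$.
\end{lemma}

\begin{proof}
Call a non-zero polynomial \emph{local} if it has degree at most $D$ and lies in $I(W)$ for some $W\in\calW$. An \emph{echelon sum} is a sum, possibly empty, of local polynomials with distinct leading monomials. The largest of these monomials cannot cancel, so no summand of an echelon sum has higher degree than the sum itself.

First, the sum $f$ of two local polynomials is an echelon sum. Indeed, $f\in I(W_1\cup W_2)$ for some $W_1,W_2\in\calW$. If $f\ne0$, then reducibility gives, after scaling, a local polynomial $g\in I(W_1\cup W_2)$ with the same leading term as $f$. The difference $f-g$ is still in $I(W_1\cup W_2)$ and is either zero or has a smaller leading monomial, so we can repeat until nothing is left.

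Next, every sum of local polynomials can be rewritten as an echelon sum. Take the largest monomial $m$ that leads at least two summands, and replace two of these by an echelon sum with the same value. This lowers the number of summands led by $m$ and creates none led by a larger monomial. There are finitely many monomials of degree at most $D$, so the process ends.

It follows by induction that every line in a refutation of degree at most $D$ is a sum of local polynomials. For axioms this is the covering condition, and for linear combinations it is clear. If $xp$ is derived from $p\neq0$, then $\deg p\le D-1$. Writing $p$ as an echelon sum $\sum_i f_i$, we have $\deg f_i\le D-1$ for all $i$, and so each $xf_i$ is local.

In particular, the last line $1$ is an echelon sum. Its summands have degree $0$, so some non-zero constant is local. This contradicts the satisfiability condition.
\end{proof}

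\section{Light Sets for Graph Colouring}\label{sec:light}

We now prepare the family $\calW$ for the colouring formula. In this section $c\ge3$ is an integer, $G=(V,E)$ is an $(\ell,1/(3c))$-sparse graph, and $T\subseteq V$ is such that $G-T$ is $c$-colourable. For random graphs, $T$ will be empty. We put
\[
r=c+1\qquad\text{and}\qquad s=\ell/20,
\]
and assume that $s\ge r$.

Following~\cite{RT22,CdRNPR25}, we order $V$ by listing first $T$ and then the $c$ colour classes of $G-T$, one after another. For $Z\subseteq V$, let $\Desc(Z)$ consist of $Z$ and its \emph{descendants}, the vertices that can be reached from $Z$ along a decreasing path. Note that $\Desc(\Desc(Z))=\Desc(Z)$ and $\Desc(Z_1\cup Z_2)=\Desc(Z_1)\cup\Desc(Z_2)$.

\begin{definition}[Thin and light sets]
The \emph{weight} of a set $Z\subseteq V$ is
\[
\mu(Z)=(2r+1)|Z|-2r\,e(Z).
\]
We say that $Z$ is \emph{thin} if $e(Y)\le(1+1/(3c))|Y|$ for all $Y\subseteq Z$. We say that $Z$ is \emph{light} if it is thin, contains $T$, and has weight at most $s$.
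\end{definition}

Every set of at most $\ell$ vertices is thin. Non-empty subsets of a thin set induce average degree below $3$, so thin sets induce $3$-colourable graphs by Observation~\ref{obs:greedy} with $B=\emptyset$. Moreover, the weight of a thin set controls its size:
\begin{equation}\label{eq:size}
\mu(Z)\ge\Bigl(1-\frac{2c+2}{3c}\Bigr)|Z|\ge\frac{|Z|}{9}\qquad\text{for thin }Z.
\end{equation}

Let $T\subseteq Z\subseteq A$, where $\Desc(A)=A$. We describe the surroundings of $Z$ in $A$ by a forest rooted in $Z$. Put $W=\Desc(Z)$, let $N_1$ and $N_2$ be the sets of vertices at distance exactly $1$ and $2$ from $W$ in $G[A]$, and put $B=W\cup N_1\cup N_2$. Each vertex of $B\setminus Z$ chooses one neighbour as its \emph{parent}:
\begin{itemize}
\item a vertex of $W\setminus Z$ chooses a larger neighbour in $W$;
\item a vertex of $N_1$ chooses a neighbour in $W$;
\item a vertex of $N_2$ chooses a neighbour in $N_1$.
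\end{itemize}
An increasing path that starts outside $T$ stays outside $T$ and meets each colour class at most once. Hence the path that follows parents from a vertex of $B$ ends in $Z$, and has at most $2+(c-1)=r$ vertices outside $Z$. We call an edge of $G[A]$ \emph{extra} if it neither lies inside $Z$ nor joins a vertex to its parent. The following lemma says that extra edges can be absorbed into $Z$ at no cost.

\begin{lemma}[Growth lemma]\label{lem:growth}
Let $F$ be a non-empty set of extra edges such that each of their endpoints outside $B$ is incident to at least three edges of $F$. Then there is a set $Y$ with $Z\subsetneq Y\subseteq A$, $\mu(Y)\le\mu(Z)$ and $|Y|\le|Z|+2r|F|$.
\end{lemma}

\begin{proof}
Let $X$ be the set of endpoints outside $B$, and let $p$ be the number of endpoints in $B$, counted with multiplicity. Then $2|F|\ge3|X|+p$. Let $Q$ be the set of vertices outside $Z$ on the parent paths from the endpoints in $B$, so that $|Q|\le rp$, and put $Y=Z\cup Q\cup X$.

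The set $Y$ spans the edges of $F$, so $Y\ne Z$, and $|Y\setminus Z|\le|X|+rp\le2r|F|$. It also spans the parent edge of each vertex of $Q$, whence $e(Y)\ge e(Z)+|Q|+|F|$. Therefore
\begin{align*}
\mu(Y)-\mu(Z)&\le(2r+1)|X|+|Q|-2r|F|\\
&\le(2r+1)|X|+rp-r(3|X|+p)=(1-r)|X|\le0.\qedhere
\end{align*}
\end{proof}

A light set may have far more than $\ell$ descendants. As a first application of the growth lemma, we show that they can be coloured nonetheless.

\begin{lemma}[Satisfiability lemma]\label{lem:satisfiability}
If $Z_1$ and $Z_2$ are light, then $A=\Desc(Z_1\cup Z_2)$ is thin.
\end{lemma}

\begin{proof}
By~\eqref{eq:size} we have $|Z_1\cup Z_2|\le18s\le\ell$, so this union is thin. Since $e(Z_1\cup Z_2)+e(Z_1\cap Z_2)\ge e(Z_1)+e(Z_2)$, and since $\mu(Z_1\cap Z_2)\ge0$ by~\eqref{eq:size}, we also have $\mu(Z_1\cup Z_2)\le\mu(Z_1)+\mu(Z_2)\le2s$.

Let $Z$ be a maximal thin set with $Z_1\cup Z_2\subseteq Z\subseteq A$ and $\mu(Z)\le2s$. Then $|Z|\le18s$, and in the forest for $Z$ and $A$ we have $W=B=A$. If there were an extra edge, Lemma~\ref{lem:growth} applied to this one edge would enlarge $Z$ to a set of weight at most $2s$ and size at most $18s+2r\le\ell$. That set would be thin, contrary to maximality. So every edge of $G[A]$ lies inside $Z$ or is a parent edge, and every $Y\subseteq A$ satisfies
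\[
e(Y)\le e(Y\cap Z)+|Y\setminus Z|\le(1+1/(3c))|Y|.\qedhere
\]
\end{proof}

\section{The Lower Bound for Colouring Sparse Graphs}\label{sec:main}

We can now state the main theorem.

\begin{theorem}[Main theorem]\label{th:main}
Let $c,k\ge3$ be integers, let $G=(V,E)$ be $(\ell,1/(3c))$-sparse, and let $T\subseteq V$ be such that $G-T$ is $c$-colourable. Then every polynomial calculus refutation of $\Col(G,k)$, over any field, has degree greater than $\ell/(60c)-|T|$.
\end{theorem}

The proof is given in Section~\ref{sec:proof-main}. We first draw the consequences, starting with the two models of random graphs.

\begin{corollary}[Colouring lower bound for random graphs]\label{cor:random}
There is an absolute constant $C$ such that the following holds for $2\le d=o(\log n)$. If $G$ is sampled from $\gndn$ or $\gnd$, then a.a.s., for every $k\ge3$ and every field, all polynomial calculus refutations of $\Col(G,k)$ have degree at least $2^{-Cd}n$.
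\end{corollary}

\begin{proof}
Let $c=\lceil C_0d/\log d\rceil$ and $\eps=1/(3c)$. Since $d=o(\log n)$, we have $\eps\log n=\omega(\log d)$ and hence $d^2=o(n^\eps)$. By Lemmas~\ref{lem:sparsity} and~\ref{lem:chromatic}, a.a.s.\ $G$ is $c$-colourable and $(\ell,\eps)$-sparse for $\ell=(7d)^{-6c}n=2^{-O(d)}n$. Apply Theorem~\ref{th:main} with $T=\emptyset$.
\end{proof}

Together with the size-degree relation, this proves Theorem~\ref{th:informal}. We next check that Theorem~\ref{th:main} contains the main theorem of~\cite{CdRNPR25} for all values of its parameters. Nothing else in the paper depends on this comparison.

\begin{corollary}[{\cite[Theorem 6.1]{CdRNPR25}}]\label{cor:original}
Let $c>k\ge3$, $\Delta\ge1$ and $\ell$ be integers. Suppose that $G$ is $c$-colourable and $(\ell,1/(3\Delta))$-sparse, and that $G-T$ has maximum degree at most $\Delta$. If $\Col(G,k)$ has a refutation of multilinear degree $D$ over some field, then $D\ge\ell/(50\Delta^{c-1})-|T|$.
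\end{corollary}

\begin{proof}
As $D\ge1$, we may assume that $\ell>50(|T|+1)$.

Let $\Delta\ge3$. Brooks' theorem~\cite{Brooks41} states that a graph of maximum degree at most $\Delta$ with no $K_{\Delta+1}$ is then $\Delta$-colourable. By sparsity $G$ has no $K_4$, so Theorem~\ref{th:main} applies with $\min\{c,\Delta\}$ in place of $c$. It gives $2(D+|T|)\ge D+1+|T|>\ell/(60\Delta)$, which suffices since $120\Delta\le50\Delta^{c-1}$.

The case $\Delta\le2$ cannot occur. Since a refutation exists, $G$ is not $3$-colourable and so has a subgraph $H$ of minimum degree at least $3$. By sparsity, $H$ has more than $\ell$ vertices. As $H-T$ is a disjoint union of paths and cycles, it has a set $X$ of exactly $\ell-|T|$ vertices that spans at most $|X|$ of its edges and is left by at most two. Summing degrees in $H$ over $X$ gives $e(X\cup T)\ge3|X|-|X|-2>4\ell/3$, which contradicts sparsity.
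\end{proof}

\subsection{Proof of Main Theorem}\label{sec:proof-main}

Suppose that there is a refutation of degree $D\le\ell/(60c)-|T|$. It must use an edge axiom, since the other axioms have a common root, and so $D\ge2$. In the notation of Section~\ref{sec:light} we have $3c(D+|T|)\le s$, and in particular $s\ge r$. Since $\mu(S)\le(2c+3)|S|\le3c|S|$ for every vertex set $S$, we see that
\begin{equation}\label{eq:seed}
\text{every set consisting of $T$ and at most $D$ further vertices is light.}
\end{equation}
Order the variables so that $x_{u,i}\prec x_{v,j}$ whenever $u$ is smaller than $v$. We need one more lemma.

\begin{lemma}[Reducibility lemma]\label{lem:reducibility}
Let $A$ be a thin set with $T\subseteq A=\Desc(A)$, and let $f\in I(A)$ be non-zero and of degree at most $D$. Then there are a light set $Z\subseteq A$ and a non-zero $g\in I(\Desc(Z))$ with $\LM(g)=\LM(f)$.
\end{lemma}

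\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Lemma~\ref{lem:criterion} to the ideals~\eqref{eq:ideal} and the family
\[
\calW=\{\Desc(Z): Z\text{ is light}\}.
\]
The covering condition holds by~\eqref{eq:seed}, because $D\ge2$. By Lemma~\ref{lem:satisfiability}, the set $A=W_1\cup W_2$ is thin for all $W_1,W_2\in\calW$. Taking $W_1=W_2$ gives the satisfiability condition, and Lemma~\ref{lem:reducibility} gives the reducibility condition with $W=\Desc(Z)\subseteq A$. Hence there is no refutation of degree $D$, a contradiction.
\end{proof}

\subsection{The Reducibility Lemma}

The plan is to extend every colouring of $W=\Desc(Z)$ to $A$ by a single rule. Each vertex of $N_1$ takes colour $1$ or $2$ so as to avoid its parent, all of $N_2$ takes colour $3$, and the remaining colours are fixed in advance.

\begin{proof}[Proof of Lemma~\ref{lem:reducibility}]
Let $S$ consist of $T$ and the vertices of $A$ that are mentioned in $\LM(f)$. By~\eqref{eq:seed} this set is light, so we can choose a maximal light set $Z$ with $S\subseteq Z\subseteq A$. Define $W$, $N_1$, $N_2$, $B$ and the parents as in Section~\ref{sec:light}. All subsets of $A$ are thin, so by maximality no edge set $F$ satisfies the hypothesis of Lemma~\ref{lem:growth}. This has two consequences.
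\begin{enumerate}
\item Every edge of $G[B]$ lies inside $Z$ or is a parent edge. Otherwise we could let $F$ consist of one offending edge.
\item Every non-empty $X\subseteq A\setminus B$ contains a vertex with at most two neighbours in $X\cup B$. Otherwise we could let $F$ consist of the edges of $G[X\cup B]$ that meet $X$.
\end{enumerate}
By the second item and Observation~\ref{obs:greedy}, there is a map $\chi\colon A\to[3]$, equal to $3$ on $B$, under which no edge of $G[A]$ with an endpoint outside $B$ is monochromatic. Given $\sigma\colon V\to[3]$, define $\sigma'\colon V\to[3]$ by
\[
\sigma'(u)=
\begin{cases}
\sigma(u)&\text{if $u\in W$ or $u\notin A$,}\\
2&\text{if $u\in N_1$ and its parent $v$ has $\sigma(v)=1$,}\\
1&\text{if $u\in N_1$ and its parent $v$ has $\sigma(v)\ne1$,}\\
\chi(u)&\text{if $u\in A\setminus(W\cup N_1)$.}
\end{cases}
\]
If $\sigma$ is proper on $G[W]$, then $\sigma'$ is proper on $G[A]$. Indeed, by the first item an edge of $G[B]$ lies inside $W$ or is the parent edge of a vertex in $N_1\cup N_2$, and all such edges are properly coloured. Every other edge of $G[A]$ has one endpoint outside $B$ and the other outside $W\cup N_1$, so it is properly coloured by $\chi$.

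It remains to express this rule as a substitution. Let $g$ be obtained from $f$ as follows. For $u\in N_1$ with parent $v$, replace
\[
x_{u,1}\mapsto1-x_{v,1},\qquad x_{u,2}\mapsto x_{v,1},\qquad x_{u,i}\mapsto0\quad(i\ge3).
\]
For $u\in A\setminus(W\cup N_1)$, replace $x_{u,i}$ by $1$ if $i=\chi(u)$ and by $0$ otherwise. Then $g(\sigma)=f(\sigma')$ for all $\sigma$, and so $g\in I(W)$.

Each $u\in N_1$ is larger than its parent, since otherwise $u$ would belong to $\Desc(W)=W$. No variable of $\LM(f)$ has been replaced, since $S\subseteq W$. Observation~\ref{obs:substitution} therefore gives $g\neq0$ and $\LM(g)=\LM(f)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the average-case lower bound for colouring from one elimination argument, one edge count and one substitution. The encoding played almost no role. In particular, the proof is unchanged for the polynomial translation of the usual CNF formula, since the axiom $\prod_i(1-x_{v,i})$ also lies in $I(\emptyset)$.

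The question raised in~\cite{CdRNPR25} of the correct dependence on $d$ remains open. In our proof the exponential loss has a single source, namely that the sparsity parameter must be inversely proportional to the chromatic number. Is there an absolute constant $\eps>0$ such that all $(\ell,\eps)$-sparse graphs require degree $\Omega(\ell)$? By Lemma~\ref{lem:sparsity}, this would give degree $n/d^{O(1)}$ for random graphs. It would also be interesting to apply Lemma~\ref{lem:criterion} to formulas for which no well-behaved closure operator is known.

\appendix

\section{Sparsity of Random Graphs}\label{sec:sparsity}

We include the standard first-moment proof, treating both distributions at once.

\begin{proof}[Proof of Lemma~\ref{lem:sparsity}]
We first claim that for large $n$, every set $F$ of at most $n/8$ vertex pairs satisfies
\begin{equation}\label{eq:contain}
\Pr[F\subseteq E(G)]\le(2d/n)^{|F|}.
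\end{equation}
This is clear for $\gndn$. For $\gnd$ we use a switching, as in~\cite{McKay81}. Let $uv\notin F$ and consider a $d$-regular graph containing $F\cup\{uv\}$. Choose an ordered pair $(x,y)$ such that $xy$ is an edge outside $F$, $x$ is neither equal nor adjacent to $u$, and $y$ is neither equal nor adjacent to $v$. Since $d=o(n)$, there are at least $dn-2|F|-2d(d+1)\ge dn/2$ choices. Replacing $uv$ and $xy$ by $ux$ and $vy$ gives a $d$-regular graph containing $F$. Each such graph arises in at most $d^2$ ways, because in it $x$ is a neighbour of $u$ and $y$ is a neighbour of $v$. So adding $uv$ to $F$ multiplies the probability by at most $2d/n$, and~\eqref{eq:contain} follows by induction.

Let $\ell=(7d)^{-2/\eps}n\le n/(49d^2)$. If $G$ is not $(\ell,\eps)$-sparse, then some set of $j\le\ell$ vertices spans at least $t=\lfloor(1+\eps)j\rfloor+1$ edges, where $(1+\eps)j<t\le2j\le n/8$. For a given $j$, by~\eqref{eq:contain} and since $\euler dj/n<1$, this has probability at most
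\[
\binom nj\binom{\binom j2}{t}\Bigl(\frac{2d}{n}\Bigr)^{t}
\le\Bigl(\frac{\euler n}{j}\Bigr)^{j}\Bigl(\frac{\euler dj}{n}\Bigr)^{(1+\eps)j}
\le\Bigl(\euler^3d^2\Bigl(\frac jn\Bigr)^{\eps}\Bigr)^{j}
=\Bigl(\frac{\euler^3}{49}\Bigl(\frac j\ell\Bigr)^{\eps}\Bigr)^{j}
\le j\,2^{-j}\ell^{-\eps}.
\]
The sum over $j\ge1$ is at most $2\ell^{-\eps}=98d^2n^{-\eps}=o(1)$.
\end{proof}

\end{document}
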